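\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}

\title[Orthogonality, Gauss sums, and the resultant]{Orthogonality, Gauss sums, and character sums of the resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Hoang's bound for character sums of the resultant over pairs of monic square-free polynomials. It uses M\"obius inversion, orthogonality of characters, Gauss sums and the Cauchy--Schwarz inequality, and requires neither cohomology nor the Riemann hypothesis for curves. The same argument replaces the exponential constant in the bound by a polynomial one, so that the character averages tend to zero over every finite field.
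\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f,g\in\Fq[x]$ be monic of degrees $n,m\ge1$, with roots $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_m$. Their {\it resultant} is
\[ \cR(f,g):=\prod_{i,j}(\alpha_i-\beta_j)\in\Fq. \]
Take a nontrivial multiplicative character $\chi$ of $\Fq$, with $\chi(0)=0$, and write $\cS_k$ for the set of monic square-free polynomials of degree $k$. Our subject is the {\it character sum}
\[ F_\chi(n,m,q):=\sum_{f\in\cS_n}\sum_{g\in\cS_m}\chi(\cR(f,g)). \]
Ellenberg and Shusterman asked about its size for quadratic $\chi$ \cite{Ell21}, and Hoang bounded it for every $\chi$ \cite[Theorem 1.1]{Hoa23}. We prove his theorem in the following stronger form.

\begin{thm}\label{thm:intro}
For every nontrivial $\chi$ and all $n,m\ge1$,
\[ |F_\chi(n,m,q)|\le 3\min(n,m)^{3/2}\,q^{\,n+m-\max(n,m)/2}. \]
In particular, Hoang's bounds hold:
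\[ |F_\chi(n,m,q)|\le 2^{2n+2m-1}\,\frac{q^{\,n+m+\delta-\max(n,m)/2}-1}{\sqrt q-1}, \]
where $\delta=1$ if $\chi$ is quadratic and $\delta=1/2$ otherwise.
\end{thm}

The proof is completed in Section~\ref{sec:res} (Theorem~\ref{thm:main}). The following consequence (Corollary~\ref{cor:avg}) was obtained in \cite{Hoa23} for sufficiently large $q$.

\begin{cor}
For every $q$ and every nontrivial $\chi$, the average of $\chi(\cR(f,g))$ over $\cS_n\times\cS_m$ tends to $0$ as $\max(n,m)\to\infty$.
\end{cor}

The proof in \cite{Hoa23} computes the twisted homology of configuration spaces of punctured planes, using a cell decomposition and bimodules over quantum shuffle algebras. It then applies a spectral sequence, \'etale comparison, the trace formula and Deligne's theorem. Homological vanishing has since been applied to related sums by Ellenberg--Shusterman \cite{ES26} and Ma \cite{Ma26}. Our argument works directly with finite sums and quotes no estimate from elsewhere. It does not need, and does not recover, the homology computations of \cite{Hoa23}.

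\subsection{Outline of the argument}

Suppose that $n\ge m$. For fixed $g\in\cS_m$, the function $f\mapsto\chi(\cR(f,g))$ is, up to sign, a Dirichlet character $\chi_g$ modulo $g$. M\"obius inversion removes the square-free condition on $f$ and leaves the sums $A_k(g)$ of $\chi_g$ over all monic polynomials of degree $k$. These vanish for $k\ge m$, so it is enough to show that they have square-root size on average over $g$ when $k<m$.

For $k\le m/2$ this follows by expanding the mean square, since the resulting sums over $g$ are complete. For $k>m/2$, a Gauss sum expresses $A_k(g)$ in terms of the $A_j(g)$ with $j<m/2$. Section~\ref{sec:char} sets up these two tools, Section~\ref{sec:mean} proves the average bound, and Section~\ref{sec:res} carries out the M\"obius inversion.

\subsection{Acknowledgments}

The individual steps are classical, and the contribution of this note is to show that they suffice. The closest analytic precedent we know is Rudnick's \cite[\S\S3--4]{Rud10}. He combines the square-free sieve, the vanishing of complete sums, and duality for quadratic characters of prime modulus, and he estimates the short sums by the Riemann hypothesis. Proposition~\ref{prop:dual} is a form of the functional equation of Dirichlet $L$-functions; see \cite[\S4.1]{Rud10} and, for characters of any order, \cite[Lemma 3.2]{CL20}. Mean square bounds of the kind used in Section~\ref{sec:mean} were proved for real characters over the integers by Jutila \cite{Jut73}. Background on residue symbols is in \cite[Chapters 3--4]{Ros02}.

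\section{Orthogonality and duality}\label{sec:char}

In this section we view the resultant as a Dirichlet character and prove two facts about its sums. Let $d\ge2$ be the order of $\chi$, and let $\cM_k$ be the set of the $q^k$ monic polynomials of degree $k$. The letter $P$ denotes a monic irreducible polynomial, $v_P$ its valuation, and $K_P$ the field $\Fq[x]/(P)$.

\subsection{Characters attached to the resultant}

\begin{defn}
For monic $g$ and any $h\in\Fq[x]$, put
\[ \chi_g(h):=\chi\Big(\prod_{g(\beta)=0}h(\beta)\Big),\qquad A_k(g):=\sum_{b\in\cM_k}\chi_g(b), \]
where the roots $\beta$ are counted with multiplicity.
\end{defn}

The value $\chi_g(h)$ is completely multiplicative in each of $g$ and $h$, depends only on $h$ modulo $g$, and equals $\chi(c)^{\deg g}$ when $h=c\in\Fq^\times$. For monic $f$ and $g$, the product formula gives
\begin{equation}\label{eq:rec}
\chi(\cR(f,g))=\chi_f(g)=\chi(-1)^{\deg f\deg g}\,\chi_g(f).
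\end{equation}
Finally, $\chi_P$ is $\chi$ composed with the norm $K_P\to\Fq$. The norm is surjective, so $\chi_P$ has order $d$ on $K_P^\times$.

\begin{prop}\label{prop:orth}
If $b,b'$ are monic and $b/b'$ is not a $d^{\mathrm{th}}$ power in $\Fq(x)$, then
\[ \sum_{h\in\cM_r}\chi_b(h)\overline{\chi_{b'}(h)}=0\qquad\text{for all } r\ge\deg(bb'). \]
In particular, $A_k(g)=0$ whenever $g\in\cS_m$ and $k\ge m\ge1$.
\end{prop}

\begin{proof}
Let $D$ be the product of the distinct $P$ dividing $bb'$. The set $\cM_r$ covers every class modulo $D$ equally often. By the Chinese remainder theorem, the sum is therefore a multiple of
\[ \prod_{P\mid D}\ \sum_{h\in K_P^\times}\chi_P(h)^{v_P(b)-v_P(b')}. \]
Some exponent is not divisible by $d$, and the corresponding factor is zero. For the last assertion, take $b=g$ and $b'=1$.
\end{proof}

\subsection{Duality by Gauss sums}

Let $\theta$ and $e$ be nontrivial multiplicative and additive characters of a finite field $K$, and let $\tau=\sum_{h\in K}\overline{\theta(h)}e(h)$. Then
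\begin{equation}\label{eq:gauss}
\sum_{h\in K}\overline{\theta(h)}\,e(bh)=\tau\,\theta(b)\quad\text{for all } b\in K,\qquad |\tau|=|K|^{1/2}.
\end{equation}
Indeed, both sides vanish for $b=0$, and for $b\ne0$ one substitutes $h\mapsto h/b$. Parseval's identity then gives $|\tau|^2(|K|-1)=|K|(|K|-1)$.

\begin{prop}\label{prop:dual}
Let $g\in\cS_m$, and let $k,l\ge0$ satisfy $k+l=m-1$. Then
\[ |A_k(g)|\le q^{\,k-m/2}\Big(\sqrt q\,|A_l(g)|+(q-1)\sum_{j<l}|A_j(g)|\Big). \]
\end{prop}

\begin{proof}
Represent the elements of $B=\Fq[x]/(g)$ by polynomials $h=\sum_{i<m}h_ix^i$. Choose a nontrivial additive character $\psi$ of $\Fq$ and set $e(h)=\psi(h_{m-1})$. If $h\ne0$ has degree $j$, then
\begin{equation}\label{eq:top}
c\longmapsto e(cx^{m-1-j}h)=\psi(ch_j)\quad\text{is a nontrivial character of }\Fq.
\end{equation}
So $e$ is nontrivial on every nonzero ideal of $B$. Since $g$ is square-free, $B=\prod_{P\mid g}K_P$, and both $e$ and $\chi_g$ are products of nontrivial characters of the fields $K_P$. Multiplying the identities \eqref{eq:gauss} for these fields gives
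\[ \tau_g\,\chi_g(b)=\sum_{h\in B\setminus\{0\}}\overline{\chi_g(h)}\,e(bh)\quad\text{for all } b\in B,\qquad |\tau_g|=q^{m/2}. \]

Sum this over $b\in\cM_k$. If $h$ has degree $j>l$, then $m-1-j<k$, so the coefficient of $x^{m-1-j}$ in $b$ runs freely over $\Fq$. Hence $\sum_b e(bh)=0$ by \eqref{eq:top}. If $\deg h\le l$, then $\deg(bh)\le m-1$, and $e(bh)=\psi(h_l)$ for every $b$. Writing each such $h$ as $c\in\Fq^\times$ times a monic polynomial, we obtain
\[ \tau_gA_k(g)=q^k\Big(\overline{A_l(g)}\sum_{c\ne0}\overline{\chi(c)}^{\,m}\psi(c)+\sum_{j<l}\overline{A_j(g)}\sum_{c\ne0}\overline{\chi(c)}^{\,m}\Big). \]
The first sum over $c$ equals $-1$ if $\chi^m$ is trivial, and has modulus $\sqrt q$ otherwise by \eqref{eq:gauss}. The second has modulus at most $q-1$.
\end{proof}

\section{Mean values of character sums}\label{sec:mean}

We now combine the two propositions to obtain square-root cancellation in $A_k(g)$ on average over $g$.

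\begin{thm}\label{thm:mean}
For $0\le k<m$,
\[ \sum_{g\in\cS_m}|A_k(g)|\le3\sqrt m\;q^{\,m+k/2}. \]
\end{thm}

\begin{proof}
{\it Case 1: $2k\le m$.} We take the mean square over all of $\cM_m$. By \eqref{eq:rec}, whose two signs cancel,
\[ \sum_{g\in\cM_m}|A_k(g)|^2=\sum_{b,b'\in\cM_k}\ \sum_{g\in\cM_m}\chi_b(g)\overline{\chi_{b'}(g)}. \]
By Proposition~\ref{prop:orth}, the inner sum vanishes unless $b/b'$ is a $d^{\mathrm{th}}$ power. In that event $b=wu^d$ and $b'=wv^d$, where $w=\gcd(b,b')$ and $u,v$ are monic of the same degree $i\le k/d$. There are at most $k+1\le m$ values of $i$, and each accounts for at most $q^{k-di}q^{2i}\le q^k$ pairs $(b,b')$. The displayed sum is thus at most $mq^{m+k}$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:short}
\sum_{g\in\cS_m}|A_k(g)|\le\sqrt m\;q^{\,m+k/2}\qquad(2k\le m).
\end{equation}

{\it Case 2: $2k>m$.} Here $l=m-1-k<m/2$. Sum Proposition~\ref{prop:dual} over $g\in\cS_m$ and apply \eqref{eq:short} to each term:
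\[ \sum_{g\in\cS_m}|A_k(g)|\le\sqrt m\;q^{\,k+m/2}\Big(q^{(l+1)/2}+(q-1)\sum_{j<l}q^{j/2}\Big). \]
The bracket equals $q^{(l+1)/2}+(\sqrt q+1)(q^{l/2}-1)$, which is at most $3q^{(l+1)/2}=3q^{(m-k)/2}$.
\end{proof}

\section{Character sums of the resultant}\label{sec:res}

It remains to remove the square-free condition on the polynomial of larger degree. By \eqref{eq:rec}, $|F_\chi(n,m,q)|$ is symmetric in $n$ and $m$, so Theorem~\ref{thm:intro} is equivalent to the following statement.

\begin{thm}\label{thm:main}
For every nontrivial $\chi$ and all $n\ge m\ge1$,
\[ |F_\chi(n,m,q)|\le3m^{3/2}q^{\,m+n/2}\le2^{2n+2m-1}\,\frac{q^{\,m+n/2+\delta}-1}{\sqrt q-1}, \]
where $\delta=1$ if $\chi$ is quadratic and $\delta=1/2$ otherwise.
\end{thm}

\begin{proof}
Let $\mu$ be the M\"obius function of $\Fq[x]$. The indicator function of the square-free monic polynomials is $f\mapsto\sum_{a^2b=f}\mu(a)$, with $a,b$ monic. Hence \eqref{eq:rec} gives
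\[ F_\chi(n,m,q)=\chi(-1)^{nm}\sum_{2i+k=n}\ \sum_{g\in\cS_m}\Big(\sum_{a\in\cM_i}\mu(a)\chi_g(a)^2\Big)A_k(g). \]
The sum over $a$ has modulus at most $q^i=q^{(n-k)/2}$, and only $k<m$ contribute by Proposition~\ref{prop:orth}. Therefore
\begin{equation}\label{eq:sieve}
|F_\chi(n,m,q)|\le\sum_{k=0}^{m-1}q^{(n-k)/2}\sum_{g\in\cS_m}|A_k(g)|.
\end{equation}
By Theorem~\ref{thm:mean}, each of these $m$ terms is at most $3\sqrt m\,q^{m+n/2}$. This proves the first inequality.

The second follows from $3m^{3/2}\le2^{4m-1}\le2^{2n+2m-1}$ and
\[ (\sqrt q-1)\,q^{\,m+n/2}\le q^{\,m+n/2+1/2}-1\le q^{\,m+n/2+\delta}-1.\qedhere \]
\end{proof}

For quadratic $\chi$, the theorem improves the order of Hoang's bound in $q$ by a factor $\sqrt q$. No further fixed power of $q$ can be saved for all $(n,m)$. Indeed, for each linear $g$ the sum over $f\in\cM_2$ vanishes and the squares contribute $q-1$, so $F_\chi(2,1,q)=-q(q-1)$.

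A reader willing to quote Weil's Riemann hypothesis for curves can also finish from \eqref{eq:sieve} in the standard way. That theorem says that the reciprocal roots of $\sum_{k<m}A_k(g)z^k$ have modulus at most $\sqrt q$. Thus $|A_k(g)|\le\binom{m-1}{k}q^{k/2}$ and $|F_\chi(n,m,q)|\le2^{m-1}q^{m+n/2}$, which again implies Hoang's bounds. Averaging over $g$ is what lets us avoid this deep input, and it also gives the polynomial constant.

Finally, $|\cS_k|\ge q^k(1-1/q)$ for $k\ge1$, because the number of pairs $(a,b)\in\cM_i\times\cM_{k-2i}$ weighted by $\mu(a)$ is $q^k$ for $i=0$, $-q^{k-1}$ for $i=1$, and $0$ for $i\ge2$. Also $q\ge3$, since $\chi$ is nontrivial. Dividing the first bound of Theorem~\ref{thm:intro} by $|\cS_n||\cS_m|\ge\frac49q^{n+m}$ gives:

\begin{cor}\label{cor:avg}
For every $q$, every nontrivial $\chi$ and all $n,m\ge1$,
\[ \frac{|F_\chi(n,m,q)|}{|\cS_n|\,|\cS_m|}\le7\min(n,m)^{3/2}\,q^{-\max(n,m)/2}. \]
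In particular, the average tends to $0$ as $\max(n,m)\to\infty$.
\end{cor}

\end{document}
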